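\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\hq}{/\!/}
\renewcommand{\setminus}{\smallsetminus}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}

\begin{document}
\title{Fiberwise detection of $\AA^1$-weak equivalences}
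\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a base $S$ of finite Krull dimension, $\AA^1$-contractibility is known to be a fiberwise property. We extend this criterion from maps $X\to S$ to morphisms $f\colon X\to Y$ of motivic spaces over $S$, and we determine how much connectivity the extension requires. If $S$ is noetherian of dimension $d$ and the fibers of $Y$ are $\AA^1$-$d$-connected, then $f$ is an $\AA^1$-weak equivalence if and only if all its fibers are. The same holds if $Y$ is $\AA^1$-simply connected over $S$, and for smooth schemes this second statement is valid over every qcqs base. Both connectivity hypotheses are optimal for motivic spaces. For smooth schemes, we show that the bound $d$ can be lowered by at most one.
\end{abstract}

\maketitle

\section*{Introduction}

A morphism of motivic spectra over a finite-dimensional scheme $S$ is an equivalence as soon as it becomes one over every residue field of $S$ \cite[Proposition B.3]{BH}. This reduces many questions over a base to questions over fields. It is natural to ask how much of this principle survives in the unstable $\AA^1$-homotopy category $\cH(S)$.
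\medskip

The case of a trivial target is understood. Asok, Bachmann, Elmanto and Hopkins \cite[Proposition 2.1]{ABEH} showed that a motivic space over a scheme locally of finite Krull dimension is contractible if its fibers are. The corresponding statement for smooth schemes over a qcqs base of finite dimension is the first main result of Dubouloz, Madhavan Vijayalakshmi and {\O}stv{\ae}r \cite{DMO}, and it underlies their study of relatively $\AA^1$-contractible schemes. For a general pointed morphism $f$ that is an equivalence on fibers, the conclusion obtained in \cite{ABEH} is that the suspension $\Sigma f$ is an equivalence.
\medskip

The morphism $f$ itself need not be an equivalence. Restriction to a closed subscheme is not left exact, and together with restriction to the open complement it is not conservative; Hoyois points this out in the framed setting \cite{Hoy21}. In this paper we show that these defects disappear under a precise connectivity hypothesis. For a point $s\in S$, put $\delta(s)=\dim\overline{\{s\}}$.
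\medskip

\noindent\textbf{Main Results.}
\begin{enumerate}
\item \emph{Fiberwise criterion for weak equivalences} (Theorem~\ref{thm:main}). Let $f\colon X\to Y$ be a morphism of motivic spaces over a qcqs scheme $S$. Assume one of the following.
\begin{itemize}
\item $S$ is noetherian of finite dimension, and $Y_s$ is $\AA^1$-$\delta(s)$-connected for every non-closed point $s$.
\item $Y$ is $\AA^1$-weakly equivalent to a simply connected sheaf, and either $S$ has finite dimension or $X$ and $Y$ are smooth $S$-schemes.
\end{itemize}
Then $f$ is an $\AA^1$-weak equivalence if and only if $f_s$ is one over $\kappa(s)$ for all $s\in S$.

\item \emph{Optimality} (Theorem~\ref{thm:sharp}). Over every regular local scheme of dimension $d\geq1$, the criterion fails for a morphism of motivic spaces with $\AA^1$-$(d-1)$-connected fibers. In residue characteristic zero, its source and target are moreover $\AA^1$-connected over $S$.

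\item \emph{Counterexamples among smooth schemes} (Theorem~\ref{thm:smooth}). For every $d\geq2$, the criterion fails for a closed immersion of smooth quasi-affine schemes with $\AA^1$-$(d-2)$-connected fibers over a normal local scheme of dimension $d$.
\end{enumerate}
\medskip

Taking $Y=S$ in the first result gives the criterion of \cite{DMO}, now without a hypothesis on the dimension of $S$. Over $\Spec\ZZ$, the result applies whenever the single fiber $Y_\QQ$ is $\AA^1$-simply connected. The second result shows that neither connectivity hypothesis can be lowered. The third shows that a dependence on the dimension of the base is unavoidable even for smooth schemes. One case remains undecided, that of smooth schemes with $\AA^1$-$(d-1)$-connected fibers (Question~\ref{q:smooth}).
\medskip

\noindent\textbf{Strategy of proof.}
Let $S$ be henselian local, with closed point $i\colon s\to S$ and open complement $j\colon U\to S$. We prove that $i^*$ preserves fiber sequences over a simply connected base. Combined with the localization theorem of Morel and Voevodsky \cite{MV}, this recovers $Y$ as a fiber product of $j_*j^*Y$ and $i_*i^*Y$ whenever $j_*j^*Y$ is simply connected. An induction on the dimension then derives this simple connectivity from the hypothesis on the fibers. The induction uses a reduction to generic points of fibers that is familiar from the connectivity theorems of \cite{SS,DHKY,Dru,BK}.
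\medskip

The optimal examples come from an elliptic curve degenerating to $\GG_m$. The free abelian sheaf on its smooth model is strictly $\AA^1$-invariant, whereas the closed fiber of this sheaf is not even strongly $\AA^1$-invariant. The smooth examples use the local cohomology of a non-rational singularity, in the spirit of Ayoub's counterexample to the stable connectivity conjecture \cite{Ayo}.
\medskip

\noindent\textbf{Structure of the paper.}
Section~1 collects the background and two connectivity lemmas. Section~2 treats the behavior of fiber sequences under passage to a residue field. The criterion is proved in Section~3, and the counterexamples are constructed in Section~4.

\section{Preliminaries}

\subsection*{Conventions}
Base schemes are quasi-compact and quasi-separated (qcqs), and smooth $S$-schemes are of finite presentation. We write $\Shv(S)$ for the $\infty$-category of Nisnevich sheaves of spaces on $Sm_S$. The $\AA^1$-invariant sheaves, or \emph{motivic spaces}, form the full subcategory $\cH(S)$, with localization functor $L$. Fibers, homotopy quotients $F\hq G$ and classifying spaces $\B G$ are formed in $\Shv(S)$.

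Sheaves are evaluated on cofiltered limits of smooth schemes with affine transition maps by taking filtered colimits. A \emph{stalk over $s\in S$} is the value on the henselization of a smooth $S$-scheme at a point above $s$. A sheaf $X$ is \emph{$m$-connected} if all its stalks are, and \emph{$\AA^1$-$m$-connected} if $LX$ is $m$-connected. For $X$ pointed and $Z\subset T$ closed, we put $X_Z(T)=\fib(X(T)\to X(T\setminus Z))$.

If $S$ has finite dimension, stalks detect equivalences \cite[Theorem 3.18]{CM}, so it makes no difference whether one imposes descent for hypercovers, as in \cite{DMO}. Over a general base, an $\AA^1$-weak equivalence in our sense is also one in that sense.

\subsection{Elements of $\AA^1$-homotopy theory}
We use the following standard facts.

\begin{enumerate}
\item[(F1)] The functor $L$ is a filtered colimit of alternating applications of the singular construction and of sheafification \cite{MV}. It preserves finite products, and $X\to LX$ is surjective on $\pi_0$ of stalks. In particular, $L$ preserves connectedness. For a map $X\to P$ in $\cH(S)$ and any map of sheaves $P_0\to P$, one has
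\[
L(X\times_PP_0)\simeq X\times_PLP_0,
\]
because each step of the construction commutes with this pullback (cf.\ \cite[\S3]{Hoy17}).

\item[(F2)] A map of sheaves over a pointed connected sheaf $P$ is an equivalence if it is one on the fibers over the base point. Hence, if $F\to X\to P$ is a fiber sequence with $P$ connected and with $F$ and $P$ both $\AA^1$-invariant, then $X$ is $\AA^1$-invariant \cite[Lemma 1.9]{Bac}.

\item[(F3)] For $u\colon S'\to S$, the pullback of presheaves is computed objectwise by sifted colimits. Composing it with motivic localization gives a functor $u^*\colon\Shv(S)\to\cH(S')$ that preserves colimits and finite products and inverts $\AA^1$-weak equivalences. For a point $u=s$ we write $X_s=u^*X$. If $u$ is pro-smooth, the pullback of sheaves is given by evaluation, so it preserves finite limits, connectivity and $\AA^1$-invariance.

\item[(F4)] \emph{Continuity} \cite[Proposition C.7]{Hoy14}. Smooth $S$-schemes are compact in $\cH(S)$. If a morphism between them becomes an $\AA^1$-weak equivalence over a cofiltered limit $\lim S_\lambda$ of qcqs $S$-schemes with affine transition maps, then it does so over some $S_\lambda$.

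\item[(F5)] \emph{Localization} \cite[\S3, Theorem 2.21]{MV}, \cite[Proposition C.10]{Hoy14}. For any closed immersion $i$, one has $i^*i_*\simeq\mathrm{id}$ on motivic spaces. If $F\in\cH(S)$ is contractible over the open complement, then $F\simeq i_*i^*F$. Moreover $i_*$ preserves connectivity, since a quotient of a henselian local ring is zero or henselian local.

\item[(F6)] \emph{Gabber's lemma} \cite[Theorem 3.1.1]{CTHK}, \cite{HK}. We need only the following part of it. Let $W$ be a smooth irreducible variety of dimension $n$ over a field $k$, let $Z\subsetneq W$ be closed, and let $x\in Z$. After shrinking $W$ around $x$, there is an \'etale map $\varphi\colon W\to\AA^n_k$ such that $\kappa(\varphi(x))=\kappa(x)$ and the projection $Z\to\AA^{n-1}_k$ is quasi-finite at $x$.
\end{enumerate}

\subsection{Two connectivity lemmas}
The first lemma is a form of the injectivity results in \cite{SS,DHKY,Dru,BK}, whose method goes back to \cite{CTHK}. We recall the argument.

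\begin{lemma}\label{lem:generic}
Let $S$ be a noetherian local scheme with closed point $s$, and let $P\in\cH(S)$ be pointed. Let $T$ be the henselization of a smooth $S$-scheme at a point above $s$, and let $T_\xi$ be the localization of $T$ at the generic point $\xi$ of $T_s$. If $P(T_\xi)$ is $m$-connected, then so is $P(T)$.
\end{lemma}

\begin{proof}
Replacing $P$ by its loop spaces, it suffices to show that a class $\alpha\in\pi_0P(T)$ that is trivial on $T_\xi$ is trivial. Such a class is trivial outside $Z=\{g=0\}$ for some function $g$ that is nonzero on $T_s$. We may assume that $g$ is not a unit, and that $T=W^h_x$ with $g$ defined on the smooth $S$-scheme $W$.

Apply (F6) to $W_s$ near $x$ and lift the coordinates to $W$. This gives a map $W\to\AA^n_S$, defined and \'etale near $x$. Let $V$ be the henselization of $\AA^{n-1}_S$ at the image of $x$. Then $T$ is the henselization of $\AA^1_V$ at a point of the closed fiber. By quasi-finiteness, $Z$ is finite over the henselian scheme $V$. The map $Z\to\AA^1_V$ is finite and unramified, with local source and trivial residue extension, so it is a closed immersion. Its preimage in $T$ is the henselization of $Z$, which is $Z$ itself.

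Excision therefore gives $P_Z(\PP^1_V)\simeq P_Z(T)$. So $\alpha$ is the restriction of a class $\beta\in\pi_0P(\PP^1_V)$ that is trivial along the section $\infty$. By $\AA^1$-invariance, $\beta$ is trivial on $\PP^1_V\setminus0$, hence along the section $1$, hence on $\AA^1_V$. Thus $\alpha$ is trivial.
\end{proof}

The second lemma is the usual refinement of the bound on the Nisnevich homotopy dimension; compare \cite[\S3]{CM}.

\begin{lemma}\label{lem:dim}
Let $W$ be a noetherian scheme of finite dimension, $F$ a sheaf on its small Nisnevich site, and $m\geq-1$. If all stalks of $F$ over each point $w\in W$ are $(\delta_W(w)+m)$-connected, then $F(W)$ is $m$-connected.
\end{lemma}

\begin{proof}
We use induction on $\dim W$. Passing to sheaves of paths between global sections reduces us to $m=-1$. Let $W_0$ be maximal among the open subsets with $F(W_0)\neq\emptyset$, and suppose that $w$ is a generic point of $W\setminus W_0$. The space $F(W_w^h)$ is nonempty. The space $F(W^h_w\setminus w)$ is connected by induction, because $\delta$ drops by at least one on passing to the punctured henselization. So a section over $W_0$ and a section over $W^h_w$ agree on $W^h_w\setminus w$. By excision they glue to a section over a larger open subset, which is a contradiction.
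\end{proof}

\section{Fiber sequences and passage to residue fields}

Over a perfect field, the next statement follows from Morel's theorems on strongly and strictly $\AA^1$-invariant sheaves \cite[Theorems 5.46 and 6.1]{Mor}; see also \cite{Bac}. The residue fields of a base scheme need not be perfect, so we include a proof that does not use this assumption.

\begin{prop}\label{prop:deloop}
Let $k$ be a field and $G$ a connected group object of $\cH(k)$. Then $\B G$ is $\AA^1$-invariant.
\end{prop}

\begin{proof}
\emph{Step 1.} Fix a closed point $z\in\AA^1_k$. We show that the sheaf
\[
Q(V)=(\B G)_{z\times V}(\AA^1\times V),\qquad V\in Sm_k,
\]
is $\AA^1$-invariant.

We first check that $Q$ is connected. Let $V$ be the henselization of a smooth $k$-scheme at a point. Then $z\times V$ is a finite disjoint union of henselian local schemes $D_a$. Let $T_a$ be the henselization of $\AA^1\times V$ at the closed point of $D_a$. By excision, $Q(V)=\prod_a(\B G)_{D_a}(T_a)$. Since $\B G(T_a)$ is connected, it suffices to see that $G(T_a\setminus D_a)$ is connected. For this we apply Lemma~\ref{lem:generic} over $\Spec\cO_{\AA^1,z}$ to the motivic space $T\mapsto G(T\setminus T_z)$. Its value on $(T_a)_\xi$ is the value of $G$ on the function field of $T_a$, which is connected.

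Now choose $e\in\{0,1\}$ different from $z$, and put
\begin{align*}
A(V)&=\fib\bigl(\B G(\AA^1\times V)\to\B G(e\times V)\bigr),\\
A'(V)&=\fib\bigl(\B G((\AA^1\setminus z)\times V)\to\B G(e\times V)\bigr).
\end{align*}
Then $Q=\fib(A\to A')$, so there is a fiber sequence $\Omega A'\to Q\to A$. The sheaves $\Omega A$ and $\Omega A'$ are given by the same formulas with $G$ in place of $\B G$. Hence $\Omega A\simeq*$, and $\Omega A'$ is $\AA^1$-invariant. The first assertion says that $*\to A$ is a monomorphism, so its base change $\Omega A'\to Q$ is one too. As $Q$ is connected, this monomorphism is an equivalence.
\medskip

\emph{Step 2.} Put $N(T)=\fib(\B G(T\times\AA^1)\to\B G(T\times0))$. By (F2), it suffices to prove that $N\simeq*$. Since $\Omega N\simeq*$, the map $*\to N$ is a monomorphism, so the triviality of a section of $N$ is a local property. Suppose that $\alpha\in N(T)$ is nontrivial, with $T$ smooth and irreducible of dimension $n$. Let $x$ be a generic point of the complement of the largest open subset on which $\alpha$ is trivial. Then $\alpha$ is nontrivial on $T_x=\Spec\cO_{T,x}$ and trivial on $T_x\setminus x$. Let $c$ be the codimension of $x$.

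Suppose $c=0$. As $\B G$ is simply connected, $\B G(\kappa(x))$ is simply connected, and $\B G(\AA^1_{\kappa(x)})$ is connected by Lemma~\ref{lem:dim}. Thus $N(\kappa(x))$ is connected, a contradiction.

Suppose $c\geq1$. By (F6) there is a map to $\AA^n_k$, \'etale near $x$, that sends $x$ to a point $y$ with the same residue field. Choose $n-c$ coordinates forming a transcendence basis of $\kappa(y)$, and let $K$ be the field they generate. Then $y$ is a closed point of $\AA^c_K$, and excision gives $N_y(\AA^c_K)\simeq N_x(T_x)$. Let $z\in\AA^1_K$ be the first projection of $y$, and put $V=\AA^{c-1}_K$. The map $N_y(\AA^c_K)\to N(\AA^c_K)$ factors through
\[
N_{z\times V}(\AA^1\times V)=\fib\bigl(Q(V\times\AA^1)\to Q(V)\bigr),
\]
which is contractible by Step 1 over the field $K$. Hence $\alpha$ is trivial on $T_x$, again a contradiction.
\end{proof}

We deduce a base change property for fiber sequences. For $u$ the identity of a perfect field, compare \cite[Chapter 6]{Mor} and \cite[\S2.3]{AWW}.

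\begin{corollary}\label{cor:fib}
Let $u\colon\Spec k\to S$ be a morphism with $k$ a field. Let $P\in\Shv(S)$ be pointed and connected, and put $G=\Omega P$.
\begin{enumerate}
\item If $\B(u^*G)$ is $\AA^1$-invariant, then $u^*P\simeq\B(u^*G)$, and $u^*$ preserves every fiber sequence $F\to X\to P$.
\item If $P$ is simply connected, then the hypothesis of (1) holds.
\item If $P$ is $m$-connected for some $m\geq0$, then so is $u^*P$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $P=\B G$ and $X=F\hq G$. Both are geometric realizations of bar constructions, so (F3) gives
\[
u^*P=L\,\B(u^*G),\qquad u^*X=L(u^*F\hq u^*G).
\]
Under the hypothesis of (1), the sheaf $u^*F\hq u^*G$ is $\AA^1$-invariant by (F2). Both occurrences of $L$ may then be omitted, which proves (1).

The first formula and (F1) prove (3) for $m=0$. If $P$ is simply connected, this case applies to $G$, so $u^*G$ is connected and (2) follows from Proposition~\ref{prop:deloop}. Finally, (3) for $m\geq1$ follows by induction from $u^*P\simeq\B(u^*G)$.
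\end{proof}

\section{The fiberwise criterion}

\subsection{Gluing over a henselian local base}
In this subsection $S$ is a henselian local scheme, $i\colon s\to S$ is its closed point, and $j\colon U\to S$ is the open complement.

\begin{prop}\label{prop:glue}
Let $p\colon X\to P$ be a morphism in $\cH(S)$ that is an equivalence over $U$. Assume that $P\simeq LP_0$ for a simply connected sheaf $P_0$. Then the canonical map
\[
X\longrightarrow P\times_{i_*P_s}i_*X_s
\]
is an equivalence.
\end{prop}

\begin{proof}
The space $P_0(S)$ is a stalk, so we can choose a base point of $P_0$. Let $F$ be the fiber of $p$ over its image in $P$. It is a motivic space that is contractible over $U$, so $F\simeq i_*F_s$ by (F5).

Put $X_0=X\times_PP_0$. By (F1) we have $LX_0\simeq X$. Applying Corollary~\ref{cor:fib} to the fiber sequence $F\to X_0\to P_0$ therefore shows that $F_s\to X_s\to P_s$ is a fiber sequence. The map in the statement is a map over $P$, and on the fibers over the base point it is the equivalence $F\to i_*F_s$. Since $P$ is connected, (F2) concludes the proof.
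\end{proof}

We will apply this with $P=j_*j^*Y$. The connectivity of this space is controlled by the fibers of $Y$.

\begin{prop}\label{prop:conn}
Assume that $S$ is noetherian. Let $m\geq1$, and let $Y\in\cH(S)$ be such that $Y_u$ is $(\delta(u)+m-1)$-connected for every $u\in U$.
\begin{enumerate}
\item The motivic space $P=j_*j^*Y$ is $m$-connected.
\item If in addition $Y_s$ is $(m-1)$-connected, then $Y$ is $(m-1)$-connected.
\end{enumerate}
\end{prop}

\begin{proof}
We prove both assertions, for all $m$, by induction on $\dim S$.

(1) Let $u\in U$. If a point $v'\in S^h_u$ lies above $v\in S$, then $\delta_{S^h_u}(v')\leq\delta(v)-\delta(u)$, and $\kappa(v')$ is separable algebraic over $\kappa(v)$. Hence assertion (2) applies to the restriction of $Y$ to $S^h_u$, with $m+\delta(u)$ in place of $m$. We obtain:
\begin{equation}\label{eq:stalks}
\text{the stalks of $Y$ over $u\in U$ are $(\delta(u)+m-1)$-connected.}
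\end{equation}
These are also the stalks of $P$ over $u$, and they are $m$-connected because $\delta(u)\geq1$.

Now let $T$ be the henselization of a smooth $S$-scheme at a point above $s$, and let $T_\xi$ be as in Lemma~\ref{lem:generic}. The closed fiber of the local morphism $T_\xi\to S$ is the single point $\xi$. So $P(T_\xi)=Y(W)$ with $W=T_\xi\setminus\xi$. If $w\in W$ lies above $u$, the dimension inequality for local homomorphisms shows that the closure of $w$ in $T_\xi$ has dimension at most $\delta(u)$. Thus $\delta_W(w)\leq\delta(u)-1$.

The stalks over $w$ of the restriction of $Y$ to the small Nisnevich site of $W$ are filtered colimits of stalks of $Y$ over $u$. By \eqref{eq:stalks} they are $(\delta_W(w)+m)$-connected. Lemma~\ref{lem:dim} now shows that $P(T_\xi)$ is $m$-connected. The case $T=S$ provides a base point of $P$, and Lemma~\ref{lem:generic} then shows that $P(T)$ is $m$-connected for every $T$.

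(2) By (1), Proposition~\ref{prop:glue} applies to $Y\to P$. So the fiber of this map is $i_*\fib(Y_s\to P_s)$. By Corollary~\ref{cor:fib}(3), $P_s$ is $m$-connected. The fiber is therefore $(m-1)$-connected, and so is $Y$.
\end{proof}

\subsection{The criterion over a general base}

\begin{theorem}\label{thm:main}
Let $S$ be a qcqs scheme and $f\colon X\to Y$ a morphism in $\Shv(S)$. Assume one of the following conditions.
\begin{enumerate}
\item[(a)] $S$ is noetherian of finite dimension, and $Y_s$ is $\AA^1$-$\delta(s)$-connected for every non-closed point $s\in S$.
\item[(b)] $Y$ is $\AA^1$-weakly equivalent to a simply connected sheaf, and either $S$ has finite dimension or $X$ and $Y$ are smooth $S$-schemes.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}
\item $f$ is an $\AA^1$-weak equivalence over $S$;
\item $f_s$ is an $\AA^1$-weak equivalence over $\kappa(s)$ for every $s\in S$.
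\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is part of (F3). Assume (2), and replace $X$ and $Y$ by $LX$ and $LY$. The connectivity hypotheses on $Y$ pass to every henselization $S^h_s$.
\medskip

\emph{Step 1: if $f$ is an equivalence over $S^h_s\setminus s$, then it is one over $S^h_s$.} We may suppose that $S=S^h_s$. In case (b), Proposition~\ref{prop:glue} shows that $f$ is a base change of the equivalence $i_*f_s$. In case (a), put $P=j_*j^*Y\simeq j_*j^*X$. This space is simply connected by Proposition~\ref{prop:conn}(1) with $m=1$. Applying Proposition~\ref{prop:glue} to $X\to P$ and to $Y\to P$ identifies $f$ with the map
\[
P\times_{i_*P_s}i_*X_s\longrightarrow P\times_{i_*P_s}i_*Y_s,
\]
which is an equivalence.
\medskip

\emph{Step 2: $S$ has finite dimension.} We show by induction on $\dim\cO_{S,s}$ that $f$ is an equivalence over $S^h_s$. By the induction hypothesis, $f$ is an equivalence on all stalks over the proper generizations of $s$. It is therefore an equivalence over $S^h_s\setminus s$, and Step 1 applies. Thus $f$ is an equivalence on all stalks, hence an equivalence.
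\medskip

\emph{Step 3: $S$ is arbitrary and $f$ comes from a morphism of smooth schemes.} Let $S_0$ be the union of the quasi-compact open subsets over which $f$ is an equivalence. Suppose that the reduced closed subscheme $Z=S\setminus S_0$ is nonempty, and let $s$ be the generic point of one of its irreducible components. Then $S^h_s\setminus s$ maps to $S_0$, so $f$ is an equivalence over $S^h_s$ by Step 1. By (F4), it is an equivalence over some affine \'etale neighborhood $S'\to S$ of $s$ with trivial residue extension.

Since $\cO_{Z,s}=\kappa(s)$, the map $S'\to S$ has a section over $Z\cap S_1$ for some quasi-compact open neighborhood $S_1$ of $s$. Then $S'\times_SS_1$ and $S_0\cap S_1$ form a Nisnevich cover of $S_1$. Hence $f$ is an equivalence over $S_1$, contradicting $s\notin S_0$.
\end{proof}

We record three consequences. The first removes the dimension hypothesis from the criterion of \cite{DMO}.

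\begin{corollary}
A smooth scheme over a qcqs scheme $S$ is $\AA^1$-contractible over $S$ if and only if its fiber over every $s\in S$ is $\AA^1$-contractible over $\kappa(s)$. In particular, this holds for every smooth $S$-scheme whose fibers are affine spaces.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}(b) with $Y=S$.
\end{proof}

\begin{corollary}
Let $S$ be an integral noetherian scheme of dimension one, and let $f\colon X\to Y$ be a morphism of smooth $S$-schemes. If the generic fiber of $Y$ is $\AA^1$-simply connected, then $f$ is an $\AA^1$-weak equivalence if and only if all its fibers are.
\end{corollary}

\begin{proof}
The generic point is the only non-closed point, so Theorem~\ref{thm:main}(a) applies.
\end{proof}

\begin{corollary}
Let $S$ be qcqs and $n\geq2$. A morphism from a smooth $S$-scheme $X$ to $\AA^{n+1}_S\setminus0$ or to $\PP^n_S$ is an $\AA^1$-weak equivalence if and only if all its fibers are.
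\end{corollary}

\begin{proof}
The scheme $\AA^{n+1}_S\setminus0$ is $\AA^1$-weakly equivalent to the simply connected sheaf $\Sigma^n\GG_m^{\wedge(n+1)}$ \cite{MV}, so Theorem~\ref{thm:main}(b) applies to it. Given a fiberwise equivalence $X\to\PP^n_S$, let $\tilde X\to\AA^{n+1}_S\setminus0$ be its base change. Over a field, $\B\GG_m$ is $\AA^1$-invariant. Applying (F1) to $*\to\B\GG_m$ shows that the base change is again a fiberwise equivalence. By the first case it is an $\AA^1$-weak equivalence, and we conclude by passing to homotopy quotients by $\GG_m$.
\end{proof}

\section{Optimality and counterexamples}

Without any connectivity hypothesis, the criterion fails for elementary reasons.

\begin{example}
Let $R$ be a discrete valuation ring with uniformizer $\pi$, and put $X_n=\Spec R[x,(1+\pi^nx)^{-1}]$ for $n\geq1$. The map $X_2\to X_1$, $x\mapsto\pi x$, is an isomorphism on generic fibers, and both closed fibers are affine lines. As a sheaf on $Sm_R$, however, $X_n$ is the subsheaf of $\GG_m$ of units congruent to $1$ modulo $\pi^n$. So both sheaves are $\AA^1$-invariant, and the map is a proper inclusion. It is therefore not an $\AA^1$-weak equivalence.
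\end{example}

\subsection{Optimality for motivic spaces}

\begin{theorem}\label{thm:sharp}
Let $S$ be a regular local scheme of dimension $d\geq1$, with residue field $k$. There is a morphism $f\colon X\to Y$ in $\cH(S)$ with the following properties:
\begin{enumerate}
\item for every $u\in S$, the map $f_u$ is an equivalence of $(d-1)$-connected motivic spaces;
\item $f$ is not an equivalence;
\item $X$ is connected, and so is $Y$ if $k$ has characteristic zero.
\end{enumerate}
\end{theorem}

Thus condition (a) of Theorem~\ref{thm:main} cannot be weakened by one at the generic point alone, and ``simply connected'' cannot be replaced by ``connected'' in condition (b).
\medskip

We begin with the geometric input. Let $i\colon s\to S$ be the closed point, let $t_1,\dots,t_d$ be a regular system of parameters, and put $t=t_1+\dots+t_d$. Let $\bar E\subset\PP^2_S$ be the Weierstrass cubic
\[
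y^2+xy=x^3+t,
\]
of discriminant $-t(1+432t)$. Let $E\subset\bar E$ be the locus where it is smooth over $S$, so that $E_s\cong\GG_m$. For $I\subset[d]=\{1,\dots,d\}$, let $\iota_I\colon S_I\to S$ be the closed subscheme defined by the $t_a$ with $a\in I$. Put
\[
M_I=\iota_{I*}\ZZ[E_{S_I}],\qquad H=\ZZ[\GG_{m,k}],
\]
where $\ZZ[-]$ denotes the free sheaf of abelian groups. Thus $M_{[d]}=i_*H$.

On a connected smooth $S_I$-scheme $T$, the value of $\ZZ[E_{S_I}]$ is the free abelian group on $E(T)$. Indeed, distinct sections of $E$ stay distinct on every nonempty \'etale $T$-scheme, so this formula satisfies excision.

\begin{lemma}\label{lem:neron}
For $I\neq[d]$, all Eilenberg--Mac Lane sheaves $K(M_I,n)$ are $\AA^1$-invariant. The sheaf $H$ is $\AA^1$-invariant, but $\B H$ is not.
\end{lemma}

\begin{proof}
Let $I\neq[d]$, and let $T$ be a connected smooth $S_I$-scheme with function field $K$. We claim that $E(T)=E(K)$. Since $t$ is a regular parameter on $S_I$, the subscheme $\{t=0\}$ of $T$ is a regular divisor or is empty. The equation then shows that $\bar E_T$ is regular. So the closure of a point of $E(K)$ is a Cartier divisor, and the associated line bundle has degree one on every fiber of $\bar E_T\to T$.

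These fibers are geometrically integral cubics, on which such a line bundle has $h^0=1$ and $h^1=0$. Locally on $T$, the line bundle therefore has a section that is nonzero on every fiber, and this section is unique up to a unit. Its zero scheme is a relative Cartier divisor of degree one, that is, a section of $E_T$. It extends the given point, which proves the claim.

Since $E_K$ is an elliptic curve, it follows that $E(\AA^1_T)=E(K)=E(T)$. The presheaf of spaces $T\mapsto K(\ZZ[E_{S_I}](T),n)$ on $Sm_{S_I}$ is thus $\AA^1$-invariant. It also inverts dense open immersions, so it satisfies excision. Its direct image under $\iota_I$ is an $\AA^1$-invariant sheaf, namely $K(M_I,n)$.

The sheaf $H$ is $\AA^1$-invariant because $\GG_m$ is. The basis element $[x(1-x)]$ of $H(\AA^1_k\setminus\{0,1\})$ is not in the sum of $H(\AA^1_k\setminus0)$ and $H(\AA^1_k\setminus1)$. By the Mayer--Vietoris sequence, $H^1_{\mathrm{Nis}}(\AA^1_k,H)\neq0$. Hence $\B H$ is not $\AA^1$-invariant.
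\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Construction.} Consider the chain complex of sheaves $C$ with
\[
C_n=\bigoplus_{|I|=d-n}M_I\qquad(0\leq n\leq d),
\]
whose differential is the alternating sum of the restriction maps. Let $X$ and $P$ be the sheaves of spaces associated with $C$ and $C/C_0$ by the Dold--Kan correspondence. As $C_0=i_*H$, there is a fiber sequence
\[
X\longrightarrow P\longrightarrow i_*\B H.
\]
The sheaf $P$ is connected. It is an iterated extension of the $K(C_n,n)$ with $n\geq1$, so it is $\AA^1$-invariant by Lemma~\ref{lem:neron} and (F2). The fiber of $X\to P$ is $i_*H$, so $X$ is $\AA^1$-invariant as well. By Hensel's lemma $C_1\to C_0$ is an epimorphism, and hence $X$ is connected. We define
\[
Y=\fib(P\to i_*L\B H),
\]
and we let $f\colon X\to Y$ be the map induced by $\B H\to L\B H$. It is an equivalence over $S\setminus s$.
\medskip

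\emph{The fibers.} Let $u\in S$ and $J=\{a: t_a(u)=0\}$. If $I\not\subset J$, then $u^*M_I\simeq*$. If $I\subset J$, then $u^*M_I\simeq L\ZZ[E_u]$. This follows from $\iota_I^*\iota_{I*}\simeq\mathrm{id}$ and (F3), since the functor $\ZZ[-]$ on spaces commutes with sifted colimits.

Let $D$ be the complex of sheaves over $\kappa(u)$ with
\[
D_n=\bigoplus_{I\subset J,\ |I|=d-n}\ZZ[E_u]
\]
and with the alternating differential. Restriction defines a map of complexes $C\to u_*D$. A Dold--Kan space is the geometric realization of a simplicial object whose terms are finite products of terms of the complex. By (F3), therefore, $X_u$ and $P_u$ are the motivic localizations of the Dold--Kan spaces of $D$ and $D/D_0$.

If $J=\emptyset$, then $X_u\simeq LK(\ZZ[E_u],d)$, which is $(d-1)$-connected by Corollary~\ref{cor:fib}(3). If $J\neq\emptyset$, then $D$ is acyclic and $X_u\simeq*$. For $u=s$, the acyclicity of $D$ also shows that the map $P_s\to L\B H$ is an equivalence.

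Put $\Gamma=\Omega L\B H$. The sheaf $i_*L\B H$ is connected, with loop group $i_*\Gamma$, and $\B(i^*i_*\Gamma)=\B\Gamma=L\B H$ is $\AA^1$-invariant. So Corollary~\ref{cor:fib}(1) applies to the fiber sequence defining $Y$. It gives $Y_s\simeq\fib(P_s\to L\B H)\simeq*$. This proves (1).
\medskip

\emph{Failure of the criterion.} The map $f$ is a map over $P$, and on the fibers over the base point it is $i_*H\to i_*\Gamma$. If $f$ were an equivalence, we would have $H\simeq\Gamma$ and hence $\B H\simeq L\B H$. This contradicts Lemma~\ref{lem:neron}, which proves (2).
\medskip

\emph{Connectedness of $Y$.} Since $X$ is connected, $\pi_1P\to i_*H$ is an epimorphism. It remains to show that $H\to\pi_1L\B H$ is one when $k$ has characteristic zero. The target is abelian, and it is strongly $\AA^1$-invariant by \cite[Theorem 6.1]{Mor}. By adjunction, it is the universal sheaf with these two properties that receives a homomorphism from $H$. By \cite[Theorem 3.37]{Mor}, this universal sheaf is $\ZZ\oplus\mathbf K^{MW}_1$.

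On a regular local $k$-algebra, the value of $\mathbf K^{MW}_1$ agrees with the Milnor--Witt group defined by generators and relations \cite{GSZ}. That group is generated by the symbols $[a]$ of units, because $\eta[a][b]=[ab]-[a]-[b]$. This proves (3).
\end{proof}

\subsection{Counterexamples among smooth schemes}

\begin{theorem}\label{thm:smooth}
For every $d\geq2$ there are a normal noetherian local scheme $S$ of dimension $d$ and a closed immersion $f\colon X\to Y$ of smooth quasi-affine $S$-schemes with the following properties:
\begin{enumerate}
\item every $f_u$ is an $\AA^1$-weak equivalence between $\AA^1$-$(d-2)$-connected varieties;
\item $f$ is not an $\AA^1$-weak equivalence over $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S=\Spec R$, where $R$ is the local ring at the origin of the hypersurface
\[
z^{d+1}=t_1^{d+2}+\dots+t_d^{d+2}
\]
over $\QQ$. The singularity is isolated, so $R$ is normal and $U=S\setminus s$ is essentially smooth over $\QQ$. On $\AA^{d+d^2}_S$, with coordinates $b_a$ and $c_{ae}$ for $1\leq a,e\leq d$, consider the functions
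\[
\phi_a=t_a+b_az+\sum_ec_{ae}t_e^2.
\]
Let $Z$ be their common zero locus over $U$.

We claim that $Z$ is closed in $\AA^{d+d^2}_S$. Otherwise there is a map from the spectrum of a discrete valuation ring, with valuation $v$, that sends the generic point to $Z$ and the closed point to the fiber over $s$. Then $\mu=\min_av(t_a)$ is finite and positive, and the equation of $S$ gives $v(z)>\mu$. The equations $\phi_a=0$ now force $v(t_a)>\mu$ for all $a$, which is absurd. We may thus define
\[
Y=\AA^{d+d^2}_S\setminus Z,\qquad X=Y\cap\{b_1=\dots=b_d=0\}.
\]

The closed fibers of $X$ and $Y$ are affine spaces. At a point $u\in U$, some $t_e$ is nonzero. So the affine-linear map $\phi=(\phi_1,\dots,\phi_d)$ is surjective over $u$, even after restriction to $b=0$. It makes both $X_u$ and $Y_u$ into trivial affine space bundles over $\AA^d_{\kappa(u)}\setminus0\simeq\Sigma^{d-1}\GG_m^{\wedge d}$. By Corollary~\ref{cor:fib}(3), this proves (1).
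\medskip

The Milnor $K$-theory sheaf $\mathbf K^M_d$ over $\QQ$ has $\AA^1$-invariant cohomology \cite{Ros,Ker}. So $j_*K(\mathbf K^M_d,d-1)$ is a motivic space over $S$, and its value on $T$ has $\pi_0$ equal to $H^{d-1}(T_U,\mathbf K^M_d)$. The \v Cech cocycle $\{\phi_1,\dots,\phi_d\}$ defines a class $\gamma\in H^{d-1}(Y_U,\mathbf K^M_d)$, which determines a map from $LY$ to this motivic space.

Let $\tau\colon T\to Y$ be the henselization of $Y$ at the origin of the closed fiber. Suppose that $f$ is an $\AA^1$-weak equivalence. Then $X(T)\to\pi_0(LY)(T)$ is surjective by (F1). Hence there is an $S$-morphism $\sigma\colon T\to X$ with $\sigma^*\gamma=\tau^*\gamma$. We compare the images of these two classes under
\[
\mathrm{dlog}\colon H^{d-1}(T_U,\mathbf K^M_d)\longrightarrow H^{d-1}(T_U,\Omega^d_{T/S})=H^d_{T_s}(T,\Omega^d_{T/S}).
\]

Let $\psi$ denote either $\phi\circ\sigma$ or $\phi\circ\tau$. Its zero locus is $T_s$, which has codimension $d$ in the Cohen--Macaulay scheme $T$. So $\psi_1,\dots,\psi_d$ is a regular sequence. The image of the corresponding class is the generalized fraction
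\[
\left[\frac{d\psi_1\wedge\dots\wedge d\psi_d}{\psi_1\cdots\psi_d}\right].
\]
Since $\Omega^d_{T/S}$ is free, this fraction vanishes exactly when its numerator lies in $(\psi_1,\dots,\psi_d)\,\Omega^d_{T/S}$.

For $\psi=\phi\circ\sigma$ we have $\psi_a=t_a+\sum_e\sigma^*(c_{ae})t_e^2$. By Nakayama's lemma, $(\psi_1,\dots,\psi_d)=(t_1,\dots,t_d)$. Each $d\psi_a$ has coefficients in this ideal, so the fraction vanishes.

For $\psi=\phi\circ\tau$, the coefficient of $db_1\wedge\dots\wedge db_d$ in the numerator is $z^d$. It does not lie in $(\phi_1,\dots,\phi_d)$, because setting $b=c=0$ maps $\cO(T)/(\phi_1,\dots,\phi_d)$ onto $R/(t_1,\dots,t_d)=\QQ[z]/(z^{d+1})$. So this fraction is nonzero. The contradiction proves (2).
\end{proof}

For morphisms of smooth schemes over noetherian bases of dimension $d$, Theorems~\ref{thm:main} and~\ref{thm:smooth} show that the least fiberwise connectivity that guarantees the criterion is either $d-1$ or $d$. The spaces in Theorem~\ref{thm:sharp} do not decide between these values, since they are not smooth schemes. We have not been able to settle this case.

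\begin{question}\label{q:smooth}
Let $S$ be noetherian of dimension $d\geq1$. Is every fiberwise $\AA^1$-weak equivalence between smooth $S$-schemes with $\AA^1$-$(d-1)$-connected fibers an $\AA^1$-weak equivalence over $S$?
\end{question}

\end{document}
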